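\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cH{{\mathcal H}}
\newcommand\cI{{\mathcal I}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\cP{{\mathcal P}}
\newcommand\cT{{\mathcal T}}
\newcommand\cU{{\mathcal U}}
\newcommand\cW{{\mathcal W}}
\newcommand\cY{{\mathcal Y}}
\newcommand\TM{{\mathfrak M}}
\newcommand\eps{\varepsilon}
\newcommand\dn{\operatorname{down}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{remark}{Remark}

\title{On the uncomputability of the number of chains in $P$-free families}
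\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $La(n,P,P_k)$ be the largest number of $k$-chains in a family of subsets of $[n]$ with no weak copy of the poset $P$. We prove that the asymptotics of this function cannot be computed from $P$. From any Turing machine we construct a single poset $P$ of height 3 with $La(n,P,P_4)=\Theta(3^n)$, such that a sufficiently good approximation of the leading constant decides whether the machine halts. We also prove that the maximum number of containments cannot be approximated when a finite set of tree posets of height 2 is forbidden, even if this set contains a fork of each direction.
\end{abstract}

\section{Introduction}

The theorems of Sperner \cite{S} and Erd\H os \cite{E45} give the largest size of a family $\cF\subseteq 2^{[n]}$ without a chain of prescribed length. Since the work of Katona and Tarj\'an \cite{KT}, a main goal of the area has been to find such a result, at least asymptotically, for every forbidden poset. Gerbner, Keszegh and Patk\'os \cite{GKP} extended the question by counting copies of another poset instead of single sets.

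\begin{defn}
A \textit{copy} of a finite poset $P$ in $\cF$ is the image of an injection $\phi:P\to\cF$ with $\phi(x)\subseteq\phi(y)$ for all $x\le y$. Let $c(Q,\cF)$ be the number of copies of $Q$ in $\cF$. For a set $\cP$ of posets, $La(n,\cP,Q)$ is the maximum of $c(Q,\cF)$ over the \textit{$\cP$-free} families $\cF\subseteq 2^{[n]}$, that is, those with no copy of a member of $\cP$. If $\cP=\{P\}$, we write $La(n,P,Q)$.
\end{defn}

We denote the $k$-element chain by $P_k$. The fork $\wedge_k$ consists of one element above $k$ incomparable elements, and $\vee_k$ is its dual. A \textit{tree poset} is one whose Hasse diagram is a tree.

For the classical function $La(n,P,P_1)$ there was a conjectured general formula, given by unions of middle layers. It was disproved by Ellis, Ivan and Leader \cite{EIL}, and Tompkins \cite{T} showed that it fails even for the diamond. The first result on counting longer chains is due to Katona \cite{K}, who proved that $La(n,P_3,P_2)$ is the largest trinomial coefficient of order $n$. Gerbner, Methuku, Nagy, Patk\'os and Vizer \cite{GMNPV} studied $La(n,P,P_k)$ for arbitrary $P$.

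\begin{theorem}[\cite{GMNPV}]
Let $h$ be the height of $P$. If $h>k$, then $La(n,P,P_k)=\Theta(La(n,P_{k+1},P_k))$. If $h\le k$, then $La(n,P,P_k)=O(n^{2k-1/2}La(n,P_h,P_{h-1}))$.
\end{theorem}

They conjectured that $La(n,P,P_2)=O(n\binom{n}{\lfloor n/2\rfloor})$ when $h=2$, and this was proved by Balogh, Martin, Nagy and Patk\'os \cite{BMNP}. They also began to determine leading constants, finding the asymptotics of $La(n,\{\wedge_k,\vee_l\},P_2)$ in several cases.

We show that the leading constants cannot be determined in general, by any formula or method that can be carried out by an algorithm. This is so for a single forbidden poset of height 3 and a fixed chain. Put
\[
\tau_n=\frac n3\,La(n,P_3,P_2)=\left(\frac{\sqrt3}{2\pi}+o(1)\right)3^n .
\]

\begin{theorem}\label{main}
There is an algorithm that, given a Turing machine $\TM$, outputs a poset $P$ of height 3 and rational numbers $0<a<b$ such that $La(n,P,P_4)=\Theta(3^n)$ and the following hold.

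\smallskip
\textbf{(i)} If $\TM$ halts, then $La(n,P,P_4)\ge (b-o(1))\tau_n$.

\smallskip
\textbf{(ii)} If $\TM$ does not halt, then $La(n,P,P_4)\le (a+o(1))\tau_n$.
\end{theorem}

The machines that do not halt cannot be enumerated, so we obtain the following.

\begin{corollary}
No algorithm, given a poset $P$ of height 3 with $La(n,P,P_4)=\Theta(3^n)$ and a rational $\delta>0$, outputs a number within $\delta$ of a limit point of $La(n,P,P_4)/3^n$. Moreover, for every sound and effectively axiomatized theory there are such a poset $P$ and a rational $c$ for which the statement ``$La(n,P,P_4)\le c\,3^n$ for all large $n$'' is true but not provable.
\end{corollary}

If several posets may be forbidden, then the same happens for containments, in the setting of two forbidden forks considered in \cite{GMNPV}.

\begin{theorem}\label{trees}
There is an algorithm that, given a Turing machine $\TM$, outputs rational numbers $0<a'<b'$ and a finite set $\cP$ of tree posets of height 2, containing a fork of each direction, such that the following hold.

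\smallskip
\textbf{(i)} If $\TM$ halts, then $La(n,\cP,P_2)\ge (b'-o(1))\binom{n}{\lfloor n/2\rfloor}$.

\smallskip
\textbf{(ii)} If $\TM$ does not halt, then $La(n,\cP,P_2)\le (a'+o(1))\binom{n}{\lfloor n/2\rfloor}$.
\end{theorem}

The closest earlier result on posets that we know of is due to P\'alv\"olgyi \cite{Pa}, who proved that embedding a poset into a few consecutive layers is NP-complete. Undecidability occurs elsewhere in extremal combinatorics; see Hatami and Norin \cite{HN} for homomorphism densities and Li and Liu \cite{LL} for hypergraph Tur\'an problems. Our source of undecidability is the theorem on subgroup tests of Bowen, Chapman, Lubotzky and Vidick \cite{BCLV} and Bowen, Chapman and Vidick \cite{BCV}, which we state as Theorem \ref{test}.

\begin{remark}
Our proof uses all four sets of a chain. We do not decide whether Theorem \ref{main} has an analogue for $P_1$, $P_2$ or $P_3$. In particular, it says nothing about the computability of the classical densities.
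\end{remark}

\begin{notation}
We write $X+x$ for $X\cup\{x\}$ and $X-x$ for $X\setminus\{x\}$. The \textit{distance} of $X\subseteq Y$ is $|Y\setminus X|$. A \textit{random chain} is a uniformly random maximal chain. For $X\subseteq S$ let $\lambda_S(X)=1/\binom{|S|}{|X|}$, the probability that a random chain of $2^S$ contains $X$, and let $\lambda=\lambda_{[n]}$. We write $\mu_\theta$ for the product measure in which each element has probability $\theta$. These functions are extended to families by summation. A hypergraph is also viewed as a poset, with each edge above its vertices. It is \textit{linear} if any two vertices lie in at most one common edge.
\end{notation}

\noindent
\textbf{Structure of the paper.} In Section \ref{sec:trees} we turn $\TM$ into a set $\cP$ of tree posets, encoding labels by degrees. In Section \ref{sec:single} we merge $\cP$ into one poset $P$. The intended $P$-free family consists of a family of bounded degree near layer $n/3$, which is constrained by $\cP$, and of two consecutive layers near $2n/3$. Section \ref{sec:cons} contains the constructions. In Section \ref{sec:up2} we prove Theorem \ref{trees} (ii). In Section \ref{sec:up4} we show that almost all 4-chains of a nearly optimal $P$-free family are of the intended kind, and prove Theorem \ref{main} (ii).

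\section{From a Turing machine to tree posets}\label{sec:trees}

\subsection{Labelled graphs}

A \textit{test} consists of a finite set $\cW$ of words in a finitely generated free group and a collection of \textit{accepted} subsets of $\cW$. If the group acts on a set, then a point \textit{passes} the test if the words of $\cW$ that fix it form an accepted set.

\begin{theorem}[\cite{BCLV,BCV}]\label{test}
There is an algorithm that, given $\TM$, outputs a test and a rational $0<\delta_0<1$ with the following properties. If $\TM$ halts, then there is an action on a non-empty finite set in which every point passes. Otherwise, in every action on a finite set $X$, at least $\delta_0|X|$ points fail.
\end{theorem}

This is Theorem 1.1 of \cite{BCV} composed with the translation of tailored games into subgroup tests in \cite{BCLV}. There a test is a distribution on finitely many challenges; we require a point to pass all those of positive probability.

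\begin{lemma}\label{graphs}
From $\TM$ one can compute an integer $\Delta$, a rational $0<\eps<1/2$, a finite set $\Sigma$ and a finite set $\cT$ of trees with edges labelled from $\Sigma$, such that non-adjacent edges of a tree in $\cT$ have different labels and the following hold.

\textbf{(i)} If $\TM$ halts, then there is a non-empty finite $\Delta$-regular labelled simple graph containing no member of $\cT$.

\textbf{(ii)} Otherwise, every finite labelled simple graph containing no member of $\cT$ has average degree at most $(1-\eps)\Delta$.
\end{lemma}

\begin{proof}
Choose $\Delta\ge4$ so that the generators can be identified with closed walks $0,i,j,0$ around distinct triangles of the complete graph on $\{0,1,\dots,\Delta\}$. The words of $\cW$ become closed walks of length at most some $\rho\ge3$. Fix $\Delta^{\rho+1}$ colours.

A \textit{state of type $i$} is a map $f$ from the walks of length at most $\rho$ starting at $i$ to the colours. Its \textit{colour} is its value on the trivial walk. If $i=0$, we require that the words of $\cW$ mapped to the colour of $f$ form an accepted set. Let $\Sigma$ consist of the pairs $\{f,f'\}$ of states with different types $i,i'$ and different colours that are compatible: prefixing $i$ to a walk $\pi$ of length less than $\rho$ starting at $i'$ gives a walk on which $f$ has value $f'(\pi)$, and vice versa. Let $\cT$ consist of
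\begin{itemize}
\item[(a)] the stars with at most $\Delta+1$ edges whose labels cannot be written as $\{f,f_1\},\dots,\{f,f_j\}$ with $f_1,\dots,f_j$ of distinct types;
\item[(b)] the paths with three edges whose labels are distinct and have a state in common;
\item[(c)] the paths with labels $\{f_0,f_1\},\dots,\{f_{j-1},f_j\}$, where $2\le j\le\rho$, the colours of $f_0,\dots,f_{j-1}$ are distinct, and $f_j$ has the colour of $f_0$.
\end{itemize}
In each of these trees non-adjacent edges have different labels.

For (i), take an action on $X$ in which all points pass. On $X\times\{0,\dots,\Delta\}$, join $(x,i)$ to $(gx,j)$ if $0,i,j,0$ represents the generator $g$, and join $(x,i)$ to $(x,j)$ for every other pair $\{i,j\}$. This graph covers the complete graph. Colour it greedily so that distinct vertices within distance $\rho$ have different colours. The state of a vertex records the colours of the endpoints of the lifted walks, and each edge is labelled by the states of its ends. Trees (a) clearly do not occur. Trees (b) and (c) do not occur because the vertices of a path of length at most $\rho$ have distinct colours.

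For (ii), consider a graph on a vertex set $V$ with no member of $\cT$. By (a) all degrees are at most $\Delta$. Call a vertex \textit{full} if its degree is $\Delta$. The labels at a full vertex $v$ are distinct and have a unique common state $f_v$. If $u,v$ are adjacent and full, then $f_u\ne f_v$, as otherwise $\Delta\ge4$ lets us extend $uv$ at both ends to a path (b). So $uv$ has label $\{f_u,f_v\}$.

Let $X$ be the set of full vertices whose state has type 0. Lifting a triangle through full vertices gives a partial injection of $X$. Extending these injections to permutations defines an action. Call a vertex \textit{deep} if all vertices within distance $\rho$ of it are full, and let $x\in X$ be deep. By compatibility, $f_x$ maps each word of $\cW$ to the colour of the endpoint of its lift. If this is the colour of $x$, then the endpoint is $x$. Otherwise a shortest path of full vertices joining two distinct vertices of equal colour would be a path (c). Hence $x$ passes.

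Put $\eps=\delta_0/(2(\Delta+1)\Delta^{\rho+2})$. If the average degree exceeds $(1-\eps)\Delta$, then fewer than $\eps\Delta|V|$ vertices are not full, so fewer than $\delta_0|V|/(2(\Delta+1))$ are not deep. Every deep vertex is in $X$ or adjacent to $X$, so $|X|\ge |V|/(2(\Delta+1))$. Thus fewer than $\delta_0|X|$ points fail, and $\TM$ halts.
\end{proof}

We may assume that $\Sigma\ne\emptyset$. Let $t\ge1$ bound the number of edges of the trees in $\cT$.

\subsection{The set $\cP$}

Let $r$ be a large integer and put
\[
\ell=2r+2,\quad q=2r|\Sigma|,\quad W=4r(2q+1),\quad \Lambda=\Delta 2^r,\quad N=\lfloor 2^{0.9r}\rfloor,\quad \eta=N^{-0.4}.
\]
For $p\in\{1/2,1\}$ let
\[
\sigma_p^-=\frac{pW}{N}+\frac{2+\eps}{\Lambda},\qquad \sigma_p^+=\frac{pW}{N}+\frac{2+2\eps}{\Lambda}.
\]
The numbers in our theorems are
\[
a=\frac{\ell}{1+2\sigma_{1/2}^+},\quad b=\frac{\ell}{1+2\sigma_{1/2}^-}-\frac{\ell}{N^2},\quad
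a'=\frac{\ell}{1+\sigma_{1}^+},\quad b'=\frac{\ell}{1+\sigma_{1}^-}-\frac{\ell}{N^2}.
\]
As $r$ grows, $\ell$, $q$ and $W$ are $O(\log^2N)$, while $\Lambda=\Theta(N^{10/9})$. We will use finitely many explicit inequalities between these parameters that hold for large $r$, such as $a<b$ and $a'<b'$. The algorithm searches for an $r$ satisfying all of them. From then on $r$ is fixed, and $o(1)$ always refers to $n\to\infty$.

Number the elements of $\Sigma\times[r]\times\{0,1\}$ by $1,\dots,q$, and give the $i$th one the two \textit{weights} $4i$ and $4(2q+1-i)$. For $\kappa\in\Sigma$ and $j\in\{0,1\}^r$, let $\Omega(\kappa,j)$ be the set of the $2r$ weights of the triples $(\kappa,i,j_i)$, $i\in[r]$. These sets are distinct, each has sum $W$, and those with different $\kappa$ are disjoint. A vector $(d_1,\dots,d_\ell)\in[\Lambda]^\ell$ is \textit{admissible} if for some $\kappa,j$ there is an injection $\iota:\Omega(\kappa,j)\to[\ell]$ with $d_{\iota(w)}\le N/w$ for all $w$.

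\begin{defn}
The set $\cP$ consists of the following tree posets of height 2.
\begin{itemize}
\item[(1)] The forks $\vee_{\Lambda+1}$ and $\wedge_{\ell+1}$.
\item[(2)] For each vector in $[\Lambda]^\ell$ that is not admissible, the poset obtained from $\wedge_\ell$ by putting $d_i-1$ new leaves above its $i$th minimal element.
\item[(3)] For each $T\in\cT$ and $j\in\{0,1\}^r$, the following poset. Each vertex of $T$ is a minimal element, of weight 0. Each edge of $T$, with label $\kappa$ say, is a maximal element above its two ends and above $2r$ new minimal elements, one for each weight in $\Omega(\kappa,j)$. Finally, $\lceil N/(w+3)\rceil$ new leaves are put above each minimal element of weight $w$.
\end{itemize}
\end{defn}

The next lemma is stated for hypergraphs that become $\cP$-free when only a fraction $p$ of the edges is kept. We will need $p=1/2$ because a set of size $2n/3$ contains about half of the elements outside a given subset of size $n/3$.

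\begin{lemma}\label{hyper}
Suppose that $\TM$ does not halt. Let $p\in\{1/2,1\}$, and let $\cH$ be a linear $\ell$-uniform hypergraph with positive degrees $d(v)$. Assume that every connected set of at most $t$ edges lies in a $\cP$-free subhypergraph in which each vertex $v$ of these edges has degree at least $(p-\eta)d(v)$. Then
\[
(1-2\eta)|V(\cH)|\ge\sigma_p^+|E(\cH)|.
\]
\end{lemma}

\begin{proof}
Put $\omega(v)=N/(p\,d(v))$, and call $v$ an \textit{anchor} if $\omega(v)<2$. For an edge $E$ let $\omega(E)$ be the sum of $\omega(v)$ over the vertices of $E$ that are not anchors.

Apply the assumption to $\{E\}$. By linearity, the edges of the subhypergraph meeting $E$ form a tree of the shape described in (2), so the degree vector of $E$ in the subhypergraph is admissible. Hence for some $\kappa,j$ there are distinct vertices $v_w\in E$, $w\in\Omega(\kappa,j)$, with $\omega(v_w)\ge(1-2\eta)w$. They are not anchors, so $\omega(E)\ge W-2\eta W$, where $2\eta W<1$. If $\omega(E)<W+1$, give $E$ the label $(\kappa,j)$. In that case the other two vertices of $E$ are anchors, and $w-1<\omega(v_w)<w+2$ for every $w$.

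Fix $j$. The edges with labels $(\kappa,j)$ define a simple graph on the anchors, labelled from $\Sigma$. Suppose that it contains some $T\in\cT$. The vertices $v_w$ of different edges of $T$ are distinct. For adjacent edges this follows from linearity. For non-adjacent edges it holds because their weight sets are disjoint and $\omega(v_w)$ determines $w$. Now apply the assumption to the edges of $T$. Giving the anchors weight 0, each of their vertices of weight $w$ has degree at least
\[
(1-2\eta)\frac{N}{w+2}\ge\left\lceil\frac{N}{w+3}\right\rceil+t\ell
\]
in the subhypergraph. Fewer than $t\ell$ of the edges at such a vertex contain a second vertex of the edges of $T$. The remaining ones provide distinct leaves for a poset (3), a contradiction.

Let $A$ be the number of anchors and $e$ the number of labelled edges. Summing Lemma \ref{graphs} (ii) over $j$ gives $e\le(1-\eps)\Lambda A/2$. Therefore
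\[
|V(\cH)|=A+\frac pN\sum_E\omega(E)\ge\frac{2e}{(1-\eps)\Lambda}+\frac pN\bigl(|E(\cH)|-e\bigr)+(1-2\eta)\frac{pW}{N}|E(\cH)|.
\]
As $p/N\ge 2/((1-\eps)\Lambda)$, this is at least $\bigl(\frac{2}{(1-\eps)\Lambda}+(1-2\eta)\frac{pW}N\bigr)|E(\cH)|$. The lemma follows, because $1/(1-\eps)\ge1+\eps+\eps^2$ and $\eta W/N$ is smaller than $\eps^2/\Lambda$ by a power of $N$.
\end{proof}

\section{From tree posets to a single poset}\label{sec:single}

Write $\cP=\{T_1,\dots,T_m\}$, with the $T_i$ disjoint and $T_1=\vee_{\Lambda+1}$. Let $U_i$ be the set of maximal elements of $T_i$, and let $U=\bigcup U_i$. We first build a poset $R\supseteq U$ of height 2. It does not fit into two consecutive layers, and deleting elements of $U$ changes this only if a whole $U_i$ is deleted. On the other hand, it does fit if a single position may be used twice.

Take four disjoint classes of symbols
\[
\{x_0,\dots,x_{m+1}\},\qquad U\cup\{c,c'\},\qquad\{z,z',z''\},\qquad\{y_0,y_1,y_2,y_3\}.
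\]
The \textit{grid} is the poset of all sets of three or four symbols from distinct classes, ordered by inclusion. We call these sets \textit{lower} and \textit{upper}, respectively, and write them as words. Consider the following pairs and triples:
\begin{align*}
\text{pairs:}\quad& x_iz\ (0\le i\le m),\quad uz\ (u\in U),\quad cz,\quad cz',\quad x_0c,\quad x_mc;\\
\text{triples:}\quad& x_{i-1}uz,\ x_iuz\ (1\le i\le m,\ u\in U_i),\\
& X_0=x_0cz,\quad x_mcz,\quad x_{m+1}cz,\quad x_mcz',\quad x_0cz',\quad x_0cz''.
\end{align*}
Let $R_0$ be the subposet of the grid formed by the sets $Xy_j$, where $X$ is a listed pair or triple and $j\in\{0,1,2\}$, together with the listed triples other than $X_0$. To obtain $R$, delete the relation $x_0zy_0<X_0y_0$, and add a lower element $v$ and an upper element $v'$ with
\[
x_0zy_0<v',\qquad v<v',\qquad v<X_0y_0 .
\]
We identify $u\in U$ with the element $uzy_0$ of $R$. Note that $R\setminus U$ is connected.

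\begin{lemma}\label{rigid}
If $D\subseteq U$ contains none of the sets $U_i$, then two consecutive layers of a Boolean lattice contain no copy of $R\setminus D$.
\end{lemma}

\begin{proof}
Suppose that $\phi$ is an embedding. For a listed triple $X\ne X_0$, let $e_j(X)$ be the element of $\phi(Xy_j)\setminus\phi(X)$. These are three distinct elements.

Let $X,X'\ne X_0$ be distinct listed triples containing a listed pair $Y$ with $Yy_0\notin D$. Each $\phi(Yy_j)$ differs from both $\phi(X)$ and $\phi(X')$ by exchanging one element. If $|\phi(X')\setminus\phi(X)|=2$, then all three $e_j(X)$ lie in this difference, which is impossible. So the difference has one element. We cannot have $\phi(Yy_j)\subseteq\phi(X)\cup\phi(X')$, as then $\phi(Xy_j)=\phi(X'y_j)$. It follows that
\[
e_j(X)=e_j(X')\qquad\text{and}\qquad\phi(Yy_j)=(\phi(X)\cap\phi(X'))+e_j(X).
\]
Since every $U_i$ has an element outside $D$, such steps connect all listed triples other than $X_0$. Hence $e_j=e_j(X)$ does not depend on $X$.

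Each of the pairs $Y=x_0z,\ cz,\ x_0c$ lies in two listed triples other than $X_0$. So there is a set $Y^*$, containing no $e_j$, with $\phi(Yy_j)=Y^*+e_j$ for all $j$. Consequently $\phi(X_0y_j)=((cz)^*\cup(x_0c)^*)+e_j$. Taking $j=1$ shows that $(x_0z)^*\subseteq(cz)^*\cup(x_0c)^*$, and then taking $j=0$ gives $\phi(x_0zy_0)\subset\phi(X_0y_0)$. Now both $\phi(v')$ and $\phi(X_0y_0)$ equal $\phi(v)\cup\phi(x_0zy_0)$, a contradiction.
\end{proof}

\begin{lemma}\label{flex}
\textbf{(i)} The grid contains a copy of $R\setminus U_i$ for every $i$.

\textbf{(ii)} There is an order-preserving map from $R$ to the grid that identifies two upper elements and nothing else. There is another one that identifies two lower elements and nothing else.
\end{lemma}

\begin{proof}
For (i), replace $y_0$ by $y_3$ in those sets of $R_0\setminus U_i$ that contain a symbol of $\{x_0,\dots,x_{i-1}\}\cup U_1\cup\dots\cup U_{i-1}$ and do not contain $c$. The only relation of $R_0\setminus U_i$ that is lost is the deleted one. Map $v$ to $X_0$ and $v'$ to $X_0y_3$.

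For (ii), keep $R_0$ fixed. The first map sends $v$ to $X_0$ and $v'$ to $X_0y_0$. The second sends $v$ to $x_0zy_0$ and $v'$ to $x_0c'zy_0$.
\end{proof}

\begin{defn}
Glue each $T_i$ to $R$ along $U_i$, and put $\ell+1$ new leaves below each lower element of $R\setminus U$. The poset $P$ is the transitive closure of the result. Let $H$ be the poset obtained from $P$ by deleting the upper elements of $R$.
\end{defn}

Thus $P$ has height 3, and $H$ has height 2 and a forest as its Hasse diagram.

\section{Proof of the lower bounds: Construction}\label{sec:cons}

\subsection{Packings}

We use the method of Dove and Griggs \cite{DG} and Katona and Nagy \cite{KN} for placing many unrelated copies of a family, in a form that keeps track of the coordinates used.

A \textit{translate} of $\cK\subseteq2^I$ is obtained by renaming the elements of $I$ and adding to every member a fixed set disjoint from the renamed $I$. A \textit{packing} of $\cK$ is an order-preserving map $h$ from a finite Boolean lattice to the integers, together with some \textit{distinguished} values, such that the preimage of each distinguished value is a union of pairwise unrelated translates of $\cK$. The sets in these preimages are also called distinguished. The \textit{measure} of the packing is their total $\mu_\theta$-measure. Any finite linear order can serve in place of the integers. We need four operations.
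\begin{itemize}
\item[(P1)] A family $\cK$ on two consecutive layers is a packing of itself. Let $h=0$ on $\cK$, let $h=-1$ on the other subsets of its members, and let $h=1$ elsewhere. The value 0 is distinguished.
\item[(P2)] Packings of $\cK_1$ and $\cK_2$ on disjoint ground sets give a packing of $\cK_1\times\cK_2=\{X_1\cup X_2:X_i\in\cK_i\}$, by ordering the pairs of values lexicographically. The measures multiply.
\item[(P3)] If $\cK'$ is closed upwards in $\cK$, then splitting each distinguished value in two turns a packing of $\cK$ into a packing of $\cK'$. The measure is multiplied by $\mu_\theta(\cK')/\mu_\theta(\cK)$.
\item[(P4)] A packing of measure $\delta$ gives one of measure $1-(1-\delta)^L$ on $L$ disjoint copies of its ground set. Let $X$ have traces $X_1,\dots,X_L$. If $X_j$ is the first distinguished trace, give $X$ the distinguished value $(h(X_1),\dots,h(X_j),|X\setminus X_j|)$. If there is none, give it the value $(h(X_1),\dots,h(X_L))$. Order the values lexicographically. Two comparable sets with the same distinguished value agree outside the $j$th copy, so this is a packing.
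\end{itemize}

Given a packing on $I\subseteq[n]$, where $I$ is fixed and $n$ is large, define
\[
\cF_\theta=\{X\cup X':\ X\subseteq I\text{ distinguished},\ X'\subseteq[n]\setminus I,\ |X'|=\lfloor\theta n\rfloor-h(X)\}.
\]
Comparable members have the same value of $h$ and the same $X'$. So $\cF_\theta$ is a union of pairwise unrelated translates of $\cK$.

\begin{lemma}\label{free}
Take a packing on $I$ of a $\wedge_{\ell+1}$-free family. Let $\cY\subseteq2^I$ be such that, for each $Y\in\cY$ and each translate in the packing, the members of the translate contained in $Y$ form a $\cP$-free family. Put
\[
\cF'=\{Y\cup Y':\ Y\in\cY,\ Y'\subseteq[n]\setminus I,\ |Y'|-\lfloor2n/3\rfloor+2|Y|\in\{0,1\}\}.
\]
Then $\cF_{1/3}\cup\cF'$ is $P$-free. Each triple $X_1\subsetneq X_2\subseteq Y$, with $X_1,X_2$ in one translate and $Y\in\cY$, gives $(3^{-|I|}+o(1))\tau_n$ of its 4-chains.
\end{lemma}

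\begin{proof}
Comparable members of $\cF'$ have the same trace on $I$, and the members with a given trace lie on two consecutive layers. Consider a copy of $P$. The lower elements of $R\setminus U$ have $\ell+1$ elements below them, so all of $R\setminus U$ lies in $\cF'$. Being connected, it has a single trace $Y$. The elements of $U$ lying in $\cF'$ also have trace $Y$. By Lemma \ref{rigid}, some $U_i$ lies in $\cF_{1/3}$, and hence so does $T_i$. Then $T_i$ lies in one translate, and its traces are contained in $Y$, a contradiction.

For the count, take traces $X_1,X_2,Y,Y$ and choose $X'\subset Y'\subset Y'+x$ of the prescribed sizes outside $I$.
\end{proof}

Applying this to the family $\{\emptyset,\{1\}\}$ shows that $La(n,P,P_4)=\Omega(3^n)$ for every $\TM$.

\subsection{Proof of Theorem \ref{main} (i) and Theorem \ref{trees} (i)}

Suppose that $\TM$ halts, and let $p\in\{1/2,1\}$. Let $G$ be the Cartesian product of $2^r$ copies of the graph from Lemma \ref{graphs} (i), indexed by $j\in\{0,1\}^r$. It is $\Lambda$-regular. An edge coming from an edge with label $\kappa$ in factor $j$ gets the label $(\kappa,j)$. Let $\cK_G$ be the family of the singletons and edges of $G$.

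For each of the $2q$ weights $w$, put $m_w=\lfloor(1-\eta)N/(2pw)\rfloor$ and take a new set of $3m_w$ elements, the \textit{pool} of $w$. Let $\cC_w$ be a family of at least $\binom{3m_w}{m_w}/(3m_w)$ subsets of the pool of size $m_w$, no two of which lie in a common $(m_w+1)$-set. As in \cite{GS}, one obtains it by fixing the sum of the elements modulo $3m_w$. Let $\cU_w$ be the upper shadow of $\cC_w$ in the pool.

We define a family $\Gamma\subseteq\cK_G\times\prod_w(\cC_w\cup\cU_w)$ on two consecutive layers. Its upper sets consist of an edge of $G$ and a member of each $\cU_w$. If the edge has label $(\kappa,j)$, then we put the following $\ell$ subsets of this upper set into $\Gamma$. Two \textit{anchors} are obtained by replacing the edge by one of its ends. For each $w\in\Omega(\kappa,j)$, a \textit{carrier} of weight $w$ is obtained by replacing the member of $\cU_w$ by its subset in $\cC_w$. There are no further containments in $\Gamma$, and $\Gamma$ is closed upwards in the product. Anchors have degree $\Lambda$, and carriers of weight $w$ have degree $2m_w$. So the number of lower sets divided by the number of upper sets is at most
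\begin{equation}\label{ratio}
\frac2\Lambda+\max_{\kappa,j}\sum_{w\in\Omega(\kappa,j)}\frac1{2m_w}\le\frac2\Lambda+(1+2\eta)\frac{pW}N\le\sigma_p^- .
\end{equation}

\begin{lemma}\label{gamma}
A subfamily of $\Gamma$ in which every carrier of weight $w$ has degree at most $N/w$ is $\cP$-free.
\end{lemma}

\begin{proof}
This is immediate for the posets (1) and (2). Consider a copy of the poset (3) made from $T$ and $j$. The vertices of $T$ have degree more than $N/4$, so they are mapped to anchors. Hence the other $2r$ elements below an edge of $T$ are mapped onto the carriers of an upper set. If an element of weight $w$ is mapped to a carrier of weight $w'$, then $N/w'>N/(w+3)$, and so $w'\le w$. Both weight sets have sum $W$, so they are equal. Thus an edge of $T$ with label $\kappa$ is mapped to an upper set whose edge has label $(\kappa,j)$. All these anchors and upper sets have the same trace on the pools, so the $j$th factor of $G$ contains $T$, a contradiction.
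\end{proof}

Let $p=1$. Then $\Gamma$ is $\cP$-free by Lemma \ref{gamma}. By (P1) and (P4) it has a packing of $\mu_{1/2}$-measure at least $1-N^{-2}$. By \eqref{ratio}, the upper sets have measure at least $(1-N^{-2})/(1+\sigma_1^-)$. Each contains $\ell$ lower sets, so the $\cP$-free family $\cF_{1/2}$ has at least $(b'-o(1))\binom n{\lfloor n/2\rfloor}$ containments. This proves Theorem \ref{trees} (i).

Now let $p=1/2$ and $\theta=1/3$. We need a packing in which the number of pools is bounded independently of $G$. The layer $m_w$ is the most likely layer of the pool, so
\[
\mu_{1/3}(\cU_w)=m_w\,\mu_{1/3}(\cC_w)\ge\frac1{3(3m_w+1)}\ge\frac1{3N}.
\]
First pack $\cK_G$ with measure at least $1/2$, using (P1) and (P4). Then apply (P2) with a single copy of each pool, followed by (P3). This gives a packing of $\Gamma$ of measure at least $\delta=(3N)^{-2q}/2$. Finally apply (P4) with $L=\lceil N/\delta\rceil$. We obtain a packing on a set $I$ with measure at least $1-e^{-N}$, which uses only $2qL=\exp(O(\log^2N))$ pools.

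Let $\cY$ consist of the sets $Y\subseteq I$ with at most $m_w+N/w$ elements in every copy of the pool of $w$, for every $w$. A carrier of weight $w$ has degree at most $N/w$ inside such a set. So by Lemma \ref{gamma} we may apply Lemma \ref{free}. By Hoeffding's inequality, a $\mu_{2/3}$-random set violates the condition in a given pool with probability at most $\exp(-N^{0.2}/(2w))$. Hence
\[
e^{-N}+\mu_{2/3}(2^I\setminus\cY)\le N^{-2}.
\]
Summing $3^{-|I|}$ over all $Y\supseteq X_2$ gives $\mu_{1/3}(X_2)$, and summing it over all $X_2\subseteq Y$ gives $\mu_{2/3}(Y)$. Within a translate, a lower set has twice the measure of an upper set. So by \eqref{ratio} the number of 4-chains is at least
\[
\ell\left(\frac{1-e^{-N}}{1+2\sigma_{1/2}^-}-\mu_{2/3}(2^I\setminus\cY)-o(1)\right)\tau_n\ge(b-o(1))\tau_n .
\]
This proves Theorem \ref{main} (i). \qed

\section{Proof of Theorem \ref{trees} (ii) and a lemma}\label{sec:up2}

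For a member $Y$ of a family, let $\dn(Y)$ be the number of members properly contained in $Y$. Call $Y$ \textit{regular} if $\dn(Y)=\ell$ and all these $\ell$ members are at distance 1 from $Y$. They are then minimal members. The regular sets of a given size, viewed as edges on the members below them, form a linear $\ell$-uniform hypergraph. We write $\cL_{\rm reg}$ and $\cL_{\min}$ for the regular and the minimal members of a family $\cL$.

\begin{lemma}\label{hull}
Let $\ell-N^{-0.9}\le\gamma\le\ell$ and $|S|\ge n/2$. Let $\cL\subseteq2^S$ be a $\{\vee_{\Lambda+1},\wedge_{\ell+1}\}$-free family of sets of size $(1/2+o(1))|S|$. Then
\[
\sum_{Y\in\cL}\lambda_S(Y)\dn(Y)\le\gamma+(\ell-\gamma)\lambda_S(\cL_{\rm reg})-\gamma\lambda_S(\cL_{\min})+o(1).
\]
\end{lemma}

\begin{proof}
Call $Y\in\cL$ \textit{long} if $\dn(Y)=\ell$ but $Y$ is not regular. For each long $Y$ choose a member $A\subset Y$ at distance at least 2, and two sets of size $|Y|-1$ between $A$ and $Y$. Let $\cI$ be the family of these intermediate sets. Each of them contains at most $\ell$ members of $\cL$. If it is a member itself, then it is not minimal and has at most $\ell-1$ members below it.

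Every set of $\cL\cup\cI$ contains a member, so it has at most $3(\Lambda+1)$ supersets in $\cL\cup\cI$. A random chain through it therefore meets $\cL\cup\cI$ again later with probability $O(1/n)$. Hence $\lambda_S(\cL\cup\cI)\le1+o(1)$.

Suppose that $A$ is chosen for $x$ long sets of a given size, and that $y$ intermediate sets are chosen for them. A long set is the union of its two intermediate sets, so $x\le y^2$. As $x\le\Lambda$, we get $x\le\sqrt\Lambda\,y$. Summing, the long sets have total $\lambda_S$-value at most $2\ell\sqrt\Lambda\,\lambda_S(\cI)$. Thus
\begin{multline*}
\sum_{Y\in\cL}\lambda_S(Y)\dn(Y)-\gamma\lambda_S(\cL\cup\cI)\le(\ell-\gamma)\lambda_S(\cL_{\rm reg})-\gamma\lambda_S(\cL_{\min})\\
+\bigl(2\ell\sqrt\Lambda\,(\ell-\gamma)+\ell-1-\gamma\bigr)\lambda_S(\cI),
\end{multline*}
where we have dropped the negative terms of the remaining members. The coefficient of $\lambda_S(\cI)$ is negative, since $\sqrt\Lambda=O(N^{5/9})$.
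\end{proof}

\begin{proof}[Proof of Theorem \ref{trees} (ii)]
A $\cP$-free family has bounded degrees. So we lose only $o(\binom n{\lfloor n/2\rfloor})$ containments by keeping just the family $\cL$ of its members of size within $n^{2/3}$ of $n/2$. Lemma \ref{hyper} with $p=1$, applied to each layer, gives $\lambda(\cL_{\min})\ge\sigma_1^+\lambda(\cL_{\rm reg})$ for large $n$. Apply Lemma \ref{hull} with $S=[n]$ and $\gamma=a'$, so that $\ell-\gamma=\sigma_1^+\gamma$. We obtain
\[
\frac{c(P_2,\cL)}{\binom n{\lfloor n/2\rfloor}}\le\sum_{Y\in\cL}\lambda(Y)\dn(Y)\le a'+o(1).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main} (ii)}\label{sec:up4}

\subsection{Finding a grid}

A \textit{step} is a pair $(M,M')$ of subsets of $[n]$ with $M\subset M'$ at distance 1. The \textit{mass above $S$} of a set of steps is the expected number of them on a random chain from $S$ to $[n]$. We find a grid by applying a theorem of Erd\H os to a dense link, as Conlon \cite{C} did for subgraphs of the hypercube. An extra argument is needed because our steps may be spread thinly over many layers.

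\begin{lemma}\label{grid}
Fix $C\ge1$, $\delta>0$ and an integer $Q$, and let $n$ be large. Let $\cE$ be a set of steps $(M,M')$ with $S\subseteq M$, $|M\setminus S|\ge\sqrt n$ and $||M|-2n/3|\le C\sqrt n$. Assume that $\cE$ has mass at least $\delta$ above $S$, and that no chain contains more than $C$ upper ends of its steps. Let sets $E(M)\subseteq M$ and $E'(M')\subseteq[n]\setminus M'$ of size at most $C$ be given for the lower and the upper ends.

Then there are a set $Z\supseteq S$ and disjoint $Q$-sets $V_1,\dots,V_4\subseteq[n]\setminus Z$ with the following property. For every transversal $X$ of $V_1,\dots,V_4$ and every $x\in X$, the step $(Z\cup(X-x),Z\cup X)$ is in $\cE$, and the sets $E$ and $E'$ of its ends are disjoint from $V_1\cup\dots\cup V_4$.
\end{lemma}

\begin{proof}
All sets in this proof contain $S$, except for the 4-sets $X$. Let $\pi(Z)$ be the probability that a random chain from $S$ to $[n]$ contains $Z$. Let $g(Z)$ be the fraction of the 4-sets $X\subseteq[n]\setminus Z$ for which $Z\cup X$ is an upper end. Let $g'(Z)$ be the fraction for which, for all $x\in X$, the step $(Z\cup(X-x),Z\cup X)$ is in $\cE$ and $E(Z\cup(X-x))\cap X=\emptyset$.

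The upper ends have total $\pi$-value at most $C$, so $\sum\pi(Z)g(Z)\le C$. For an upper end $M'$, let $\rho(M')$ be the fraction of $x\in M'\setminus S$ with $(M'-x,M')\in\cE$. Then $\sum\pi(M')\rho(M')\ge\delta$, and H\"older's inequality gives
\[
\sum_Z\pi(Z)g'(Z)\ge\sum_{M'}\pi(M')\rho(M')^4-o(1)\ge3\delta_1-o(1),\qquad\text{where }\delta_1=\frac{\delta^4}{3C^3}.
\]

Let $L\ge16C^2/\delta_1$ be a multiple of 4, and call $Z$ \textit{light} if $g(Z)<L^{-2}$. We show that light sets contribute little. Split the $O(\sqrt n)$ relevant layers into blocks of $L$ consecutive layers. Expose the random chain up to the end of a block, and let $y\le1/L$ be the sum of $g$ over its light sets in the block. Call a 4-set $X$ of unused elements \textit{useful} if $Z\cup X$ is an upper end for some set $Z$ of the chain in this block. One $X$ works for at most $C$ such sets $Z$, so the fraction of useful sets is at least $y/C-O(1/n)$.

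The next $L$ elements of the chain form $L/4$ consecutive 4-sets, which are independent up to an error $O(1/n)$ in total variation. So with probability at least $Ly/(8C)-O(1/n)$ one of them is useful. In that case an upper end lies between the first set of this block and the last set of the next block. This can happen for at most $C$ blocks of each parity. Taking expectations and summing over the blocks, we get
\[
\sum_{Z\text{ light}}\pi(Z)g(Z)\le\frac{16C^2}L+o(1)\le\delta_1+o(1).
\]

The sets that are not light have total $\pi$-value at most $CL^2$. As $g'\le g$, one of them has $g'(Z)\ge\delta_1/(CL^2)$. By the theorem of Erd\H os \cite{E64}, a large 4-uniform hypergraph of positive density contains a complete 4-partite hypergraph with parts of any fixed size $Q'$. Apply this to the 4-sets counted by $g'(Z)$. The sets $E$ that arise lie in $Z$, so they avoid the parts. Finally, let $V_i$ be a random $Q$-subset of the $i$th part. The probability that $E'(Z\cup X)$ meets $\bigcup V_i$ for some transversal $X$ of the $V_i$ is at most $CQ^5/(Q'-1)$, which is less than 1 for large $Q'$.
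\end{proof}

\subsection{Locating the 4-chains}

Let $\cF\subseteq2^{[n]}$ be $P$-free, and put $s=|P|$. We may assume that $|\cF|\ge s$. Throughout this subsection ``member'' means member of $\cF$. Write $\cF_S=\cF\cap2^S$, and call $S$ \textit{free} if $\cF_S$ is $\cP$-free.

Let $\cB$ be the family of sets contained in fewer than $s$ members. It is closed upwards, contains $[n]$ and does not contain $\emptyset$. A \textit{cut step} is a step $(M,M')$ with $M\notin\cB$ and $M'\in\cB$. Every maximal chain has exactly one cut step. A cut of this kind was used for posets of height 2 in \cite{BMNP}.

If $M\notin\cB$, then $\cF_M$ is $H$-free, because a copy of $H$ could be completed to $P$ by members containing $M$. It follows that $|\cF_M|\le s\binom{|M|}{\lfloor|M|/2\rfloor}$, and that the comparability graph of $\cF_M$ is $8s$-degenerate. Indeed, suppose that a subfamily has more than $4s$ containments per set. Split it into two parts so that a quarter of the containments have their smaller set in the first part and their larger set in the second. This bipartite graph has a subgraph of minimum degree at least $s$, into which the forest $H$ embeds greedily. So for each $M\notin\cB$ we can fix an ordering of $\cF_M$ in which every set is comparable to at most $8s$ later ones.

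Fix a large integer $K$. A member $A$ is \textit{good} if $||A|-n/3|\le K\sqrt n$ and, for all but at most $K^2\sqrt n$ elements $y\notin A$, the set $A+y$ contains at least $s$ members. Let $\cF_{\rm bad}$ consist of the members in this range of sizes that are not good. Count the exceptional pairs $(A,A+y)$. Each set $A+y$ occurs fewer than $s$ times, and $\lambda(A)\le3\lambda(A+y)$. So $K^2\sqrt n\,\lambda(\cF_{\rm bad})\le3s(2K\sqrt n+1)$, and hence
\begin{equation}\label{bad}
\lambda(\cF_{\rm bad})\le 9s/K .
\end{equation}

Let $A$ be good. A cut step $(M,M')$ with $||M|-2n/3|\le K\sqrt n$ is \textit{$A$-active} if there are members $\alpha,\beta$ with $A\subseteq\alpha\subseteq M$ and $M'\subseteq\beta$ such that $|M\setminus\alpha|\le K$ and $|\beta\setminus M'|\le K$. It is \textit{$A$-doubled} if, in addition, there is a member $\beta'\ne\beta$ containing $M'$, or a member $\alpha'\ne\alpha$ with $A\subseteq\alpha'\subseteq M$ and $|\alpha'\setminus A|\ge2K^2\sqrt n$.

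\begin{lemma}\label{active}
The following hold uniformly over good members $A$.

\textbf{(i)} The $A$-doubled steps have mass $o(1)$ above $A$.

\textbf{(ii)} If $S\supseteq A$ is not free and $|S|=\lfloor2n/3-2K\sqrt n\rfloor$, then the $A$-active steps have mass $o(1)$ above $S$, uniformly in $S$.
\end{lemma}

\begin{proof}
A chain contains at most $s(K+1)$ upper ends of $A$-active steps. Indeed, the lowest one lies in fewer than $s$ members, and each member serves as $\beta$ for at most $K+1$ sets of the chain.

Suppose that the mass in question is at least a fixed $\delta>0$. In (i) put $S=A$, and keep only the kind of doubling that has the larger mass. For each lower end $M$ fix a choice of $\alpha$, and of $\alpha'$ if it is relevant. For each upper end $M'$ fix $\beta$, and $\beta'$ if it is relevant. Call a chosen member \textit{near} if it is within distance $K$ of its end. Let $E(M)$ be the set of elements of $M$ missing from one of its near members, and let $E'(M')$ be the set of elements outside $M'$ lying in one of its near members.

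Apply Lemma \ref{grid} with $Q$ large enough to identify the four classes of symbols with subsets of $V_1,\dots,V_4$. Map a lower set $X$ of the grid to the member $\alpha$ of $Z\cup X$, and an upper set $X$ to the member $\beta$ of $Z\cup X$. A near member of $Z\cup X$ has trace $X$ on $\bigcup V_i$, so this is a copy of the grid in $\cF$.

In case (i), use the appropriate map of Lemma \ref{flex} (ii), and send one of the two identified elements to $\alpha'$ or $\beta'$ instead. This preserves the order. The new set differs from all the other sets used: by its trace if it is near, and by its size otherwise. So we have a copy of $R$.

In case (ii), $\cF_S$ contains some $T_i$, and Lemma \ref{flex} (i) gives a copy of $R\setminus U_i$. The sets of $T_i$ lie in $Z$. Hence they differ from the sets of this copy and are contained in all of its upper sets.

In both cases, the intersection of the sets in the copy of $R$ or $R\setminus U_i$ contains $A$ and at least $2K^2\sqrt n-O(1)$ further elements. Since $A$ is good, this intersection contains at least $s$ members. They provide the missing minimal elements of $P$, a contradiction.
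\end{proof}

From now on, $S$ is the set of size $\lfloor2n/3-2K\sqrt n\rfloor$ on a random chain. Let $\cL$ be the family of members of size within $n^{2/3}$ of $n/3$ that lie in some free set of size $|S|$. For $Y\in\cL$ let $\nu(Y)$ be the probability that the chain contains $Y$ and $S$ is free. The function $\dn$ refers to $\cL$.

\begin{proposition}\label{locate}
We have $c(P_4,\cF)=O(3^n)$. Moreover,
\[
c(P_4,\cF)\le\Bigl(\sum_{Y\in\cL}\nu(Y)\dn(Y)+\eps_K+o(1)\Bigr)\tau_n,
\]
where $\eps_K$ depends only on $K$ and $s$, and tends to 0 as $K\to\infty$.
\end{proposition}

\begin{proof}
Consider a chain $A_1\subsetneq A_2\subsetneq A_3\subsetneq A_4$ of members, and put $A_5=[n]$. Only $O(2^n)$ chains have $A_1\in\cB$, and we discard them. For the others, let $j$ be the last index with $A_j\notin\cB$, and let $D=|A_{j+1}\setminus A_j|$. The cyclic shifts of an ordering of $A_{j+1}\setminus A_j$ give $D$ maximal chains from $A_j$ to $A_{j+1}$ with no common step. So there are at least $D$ cut steps between these two sets.

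A \textit{marked chain} is a 4-chain together with one of these cut steps $e=(M,M')$. Its \textit{pivot} $A$ is the first of $A_1,\dots,A_j$ in the ordering of $\cF_M$. The other sets of the chain are later neighbours of $A$ or members containing $M'$. So each pair $(A,e)$ belongs to at most $(9s)^3$ marked chains.

Consider any collection of pairs $(A,e)$ with $A\in\cF_M$, $|A|=i$ and $|M|=i'$. Its size is
\begin{equation}\label{tri}
(n-i')\,\frac{n!}{i!\,(i'-i)!\,(n-i')!}
\end{equation}
times the probability that a random chain contains one of them. These probabilities sum to less than $s$ over all $i,i'$, and \eqref{tri} is at most $3\tau_n$. Hence there are $O(\tau_n)$ marked chains, with a constant depending only on $s$. This proves the first statement.

It also shows that $O(\tau_n/K)$ chains have $D>K$. If $|i-n/3|$ or $|i'-2n/3|$ exceeds $K\sqrt n$, then \eqref{tri} is at most $e^{-\Omega(K^2)}\tau_n$. By \eqref{bad}, $O(\tau_n/K)$ marked chains have their pivot in $\cF_{\rm bad}$. By Lemma \ref{active} (i), $o(\tau_n)$ marked chains have a good pivot $A$ and an $A$-doubled step. Discarding all these costs at most $(\eps_K+o(1))\tau_n$ chains.

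In a remaining marked chain, $A$ is good and $A_j,A_{j+1}$ are within distance $K$ of $M$. So $j\in\{2,3\}$, $A\ne A_j$, and $e$ is $A$-active. If $j=2$, then $A_4$ makes $e$ doubled. So $j=3$. For the same reason $|A_2\setminus A|<2K^2\sqrt n$, and thus $||A_2|-n/3|\le3K^2\sqrt n$. The triple $(A_1,A_2,e)$ determines the pivot, and it determines $A_3$ and $A_4$ because $e$ is not doubled.

We count these triples by \eqref{tri} with $i=|A_2|$. Their number is at most $(1+o(1))\tau_n$ times the expected number of them for which $A_2$ and $e$ lie on a random chain. Condition on $S$. The parts of the chain below and above $S$ are then independent. If $S\in\cB$, there is no cut step above $S$. Otherwise $\cF_S$ has $O(\binom{|S|}{\lfloor|S|/2\rfloor})$ containments. Therefore the sum
\[
\xi(S)=\sum\lambda_S(A_2),\quad\text{over }A_1\subsetneq A_2\text{ in }\cF_S\text{ with }||A_2|-n/3|\le3K^2\sqrt n,
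\]
is bounded in terms of $K$ and $s$. If $S$ is not free, then the conditional expectation is $o(\xi(S))=o(1)$ by Lemma \ref{active} (ii).

If $S$ is free, then it is at most $\xi(S)$. In this case $\cF_S$ has bounded degrees, so the pairs with $|A_1|<n/3-n^{2/3}$ contribute $o(1)$. Hence $\xi(S)\le\sum_{Y\in\cL,\,Y\subseteq S}\lambda_S(Y)\dn(Y)+o(1)$. Averaging over $S$ completes the proof.
\end{proof}

\subsection{The end of the proof}

Suppose that $\TM$ does not halt. Put $\sigma=\sigma_{1/2}^+$, so that $\ell-a=2\sigma a$. Let $g$ be the probability that $S$ is not free. For each free $S$, apply Lemma \ref{hull} to $\cL\cap2^S$ with $\gamma=a$. A set is regular or minimal in this family exactly when it is so in $\cL$. Averaging gives
\[
\sum_{Y\in\cL}\nu(Y)\dn(Y)\le a\bigl(1-g+2\sigma\nu(\cL_{\rm reg})-\nu(\cL_{\min})\bigr)+o(1).
\]
We claim that for large $n$
\begin{equation}\label{goal}
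2\sigma\lambda(\cL_{\rm reg})\le g+\nu(\cL_{\min}).
\end{equation}
Since $\nu\le\lambda$, this and Proposition \ref{locate} give $c(P_4,\cF)\le(a+\eps_K+o(1))\tau_n$. As $K$ is arbitrary, the theorem will follow.

For $Y\in\cL$, let $f(Y)$ be the probability that $S$ is not free, given that $S\supseteq Y$. Then $\nu(Y)=(1-f(Y))\lambda(Y)$. We use two facts about a set $A$ of size $(1/3+o(1))n$ and an element $x\notin A$. First, $\lambda(A)=(2+o(1))\lambda(A+x)$. Second, given that $S\supseteq A$, we have $x\in S$ with probability $1/2+o(1)$. To prove \eqref{goal} we split the regular sets into three classes.

\medskip
\textsc{Class I:} the regular sets with $f(Y)>N^{-1/2}$.

\smallskip
Every $Y\in\cL$ lies in a free set, so $\dn(Y)\le\ell$. Hence $\cL_{\rm reg}$ is an antichain, and $\sum_{Y\in\cL_{\rm reg}}\lambda(Y)f(Y)\le g$. So this class contributes at most $2\sigma\sqrt N\,g\le g$ to the left-hand side of \eqref{goal}.

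\medskip
\textsc{Class II:} the sets removed by the following process.

\smallskip
View the other regular sets as edges on $\cL_{\min}$. As long as there is a vertex $A$ of positive degree less than $N^{0.9}$, remove it together with its edges. Looking at one of these edges, we see that $1-f(A)\ge(1/2-o(1))(1-N^{-1/2})\ge1/3$. The edges removed with $A$ therefore contribute at most $(1+o(1))\sigma N^{0.9}\lambda(A)\le\nu(A)$.

\medskip
\textsc{Class III:} the remaining regular sets.

\smallskip
Let $\cH$ be the hypergraph formed by those of one size, without isolated vertices. All its degrees are at least $N^{0.9}$, and none of its vertices was used for Class II. Looking at $r$ edges at a vertex $A$, we obtain
\begin{equation}\label{clean}
f(A)\le rN^{-1/2}+2^{-r}+o(1)\le\eta .
\end{equation}

We check the assumption of Lemma \ref{hyper} with $p=1/2$. Take a connected set of at most $t$ edges, and let $Y$ be one of them. Their union, as subsets of $[n]$, has fewer than $t$ elements outside $Y$. So, given that $S\supseteq Y$, the set $S$ contains the union with probability at least $2^{-t}$. Condition on this event, and let $A$ be a vertex of these edges. The number of edges at $A$ contained in $S$ is a constant plus a hypergeometric variable. Its mean is at least $(1/2-o(1))d(A)$ and its variance is at most $d(A)$. By Chebyshev's inequality, it is less than $(1/2-\eta)d(A)$ with probability at most $2/(\eta^2d(A))\le2N^{-0.1}$. There are at most $t\ell$ such vertices, and
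\[
2^{-t}(1-2t\ell N^{-0.1})>N^{-1/2}\ge f(Y).
\]
So some free $S$ contains the given edges and at least $(1/2-\eta)d(A)$ edges at each of their vertices $A$. The edges inside this $S$ form the required $\cP$-free subhypergraph.

Lemma \ref{hyper} and \eqref{clean} now give, for large $n$,
\[
\nu(V(\cH))\ge(1-\eta)\lambda(V(\cH))\ge\frac{(1-\eta)(2-o(1))\sigma}{1-2\eta}\,\lambda(E(\cH))\ge2\sigma\lambda(E(\cH)).
\]

\medskip
Adding up the three classes proves \eqref{goal}, and completes the proof of Theorem \ref{main}. \qed

\begin{thebibliography}{99}
\bibitem{BMNP} J. Balogh, R. R. Martin, D. T. Nagy, B. Patk\'os, On generalized Tur\'an results in height two posets, arXiv:2108.08898.
\bibitem{BCLV} L. Bowen, M. Chapman, A. Lubotzky, T. Vidick, The Aldous--Lyons Conjecture I: Subgroup Tests, arXiv:2408.00110.
\bibitem{BCV} L. Bowen, M. Chapman, T. Vidick, The Aldous--Lyons Conjecture II: Undecidability, arXiv:2501.00173.
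\bibitem{C} D. Conlon, An extremal theorem in the hypercube, Electron. J. Combin. 17 (2010), R111.
\bibitem{DG} A. P. Dove, J. R. Griggs, Packing posets in the Boolean lattice, arXiv:1309.6686.
\bibitem{EIL} D. Ellis, M.-R. Ivan, I. Leader, Tur\'an densities for daisies and hypercubes, Bull. London Math. Soc. 56 (2024).
\bibitem{E45} P. Erd\H os, On a lemma of Littlewood and Offord, Bull. Amer. Math. Soc. 51 (1945), 898--902.
\bibitem{E64} P. Erd\H os, On extremal problems of graphs and generalized graphs, Israel J. Math. 2 (1964), 183--190.
\bibitem{GKP} D. Gerbner, B. Keszegh, B. Patk\'os, Generalized forbidden subposet problems, arXiv:1701.05030.
\bibitem{GMNPV} D. Gerbner, A. Methuku, D. T. Nagy, B. Patk\'os, M. Vizer, On the number of containments in $P$-free families, arXiv preprint, 2018.
\bibitem{GS} R. L. Graham, N. J. A. Sloane, Lower bounds for constant weight codes, IEEE Trans. Inform. Theory 26 (1980), 37--43.
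\bibitem{HN} H. Hatami, S. Norin, Undecidability of linear inequalities in graph homomorphism densities, J. Amer. Math. Soc. 24 (2011), 547--565.
\bibitem{K} G. O. H. Katona, Two applications of Sperner type theorems (for search theory and truth functions), Period. Math. Hungar. 3 (1973), 19--26.
\bibitem{KN} G. O. H. Katona, D. T. Nagy, Incomparable copies of a poset in the Boolean lattice, arXiv:1309.7379.
\bibitem{KT} G. O. H. Katona, T. G. Tarj\'an, Extremal problems with excluded subgraphs in the $n$-cube, Lecture Notes in Math. 1018 (1983), 84--93.
\bibitem{LL} H. Li, X. Liu, Turing universality, computability, and incompleteness in hypergraph Tur\'an theory, arXiv:2609.04295.
\bibitem{Pa} D. P\'alv\"olgyi, Weak embeddings of posets to the Boolean lattice, arXiv:1606.08226.
\bibitem{S} E. Sperner, Ein Satz \"uber Untermengen einer endlichen Menge, Math. Z. 27 (1928), 544--548.
\bibitem{T} C. Tompkins, An improved lower bound for diamond-free families, arXiv:2607.09497.
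\end{thebibliography}

\end{document}
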